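\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Two-point averages meet Burkholder functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula
\[
\|(R_1^2-R_2^2,\ \tau I)\|_{L^p(\C,\C)\to L^p(\C,\C^2)}=((p^*-1)^2+\tau^2)^{1/2}
\]
of Boros, Sz\'ekelyhidi and Volberg, for exactly those $(p,\tau)$ for which it is true. These include all pairs with $p\ge2$. For $1<p<2$ the range $\tau^2\le p^*-1$ stated in their preprint is too large. We find the correct range and compute the norm outside it as well. The upper bound comes from iterating a two-point inequality, and the lower bound from one supporting line of a concave function.
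\end{abstract}
\maketitle

\section{Introduction}

Few singular integrals have a known $L^p$ norm. Pichorides \cite{Pi} found that of the Hilbert transform. Let $R_1,R_2$ be the planar Riesz transforms and $p^*=\max\{p,p/(p-1)\}$. The norm of $R_1^2-R_2^2$ is $p^*-1$, by Nazarov and Volberg \cite{NV} and Geiss, Montgomery-Smith and Saksman \cite{GMS}; both works rest on Burkholder's martingale inequality \cite{Bu1}. Agazzi et al.\ \cite{Ag} have recently obtained the same norm for the full Ahlfors--Beurling operator.

Boros, Sz\'ekelyhidi and Volberg \cite{BSV} studied the quadratic perturbation $(R_1^2-R_2^2,\tau I)$. Let $T$ be the Fourier multiplier with symbol $(\xi_1^2-\xi_2^2)/|\xi|^2$, which is $R_1^2-R_2^2$ up to sign. Let $N=N(p,\tau)$ be the least constant such that
\begin{equation}\label{e:norm}
\bigl\|(|Tf|^2+\tau^2|f|^2)^{1/2}\bigr\|_p\le N\|f\|_p
\end{equation}
for all complex-valued $f\in L^p\cap L^2(\R^2)$. Throughout,
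\[
\kappa=p^*-1,\qquad c=(\kappa^2+\tau^2)^{1/2}.
\]
The main theorem of \cite{BSV} states that $N=c$ if $p\ge2$, and also if $1<p<2$ and $\tau^2\le\kappa$. (We refer to the 2011 preprint.)

\emph{As stated, the second assertion is false.} We show in Theorem \ref{t:main} that $N=c$ for $p\ge2$, while for $1<p<2$ one has $N=c$ if and only if
\begin{equation}\label{e:cond}
|\tau|^p+\kappa(1+\kappa)^{2-p}c^{p-2}\le c^p .
\end{equation}
This holds when $\tau^2\le1/(2p-1)$, but it fails at $\tau^2=\kappa$ for every $p\in(1,2)$. For instance, at $p=3/2$, $\tau^2=2$ the two sides are $3.895\ldots$ and $3.833\ldots$. So we prove the theorem of \cite{BSV} wherever it is true, and our proof also gives the norm everywhere else. Namely, for $1<p<2$ and all real $\tau$,
\begin{equation}\label{e:formula}
N^p=\min_{\alpha>0}\ \sup_{t\ge0}G_\alpha(t),\qquad
G_\alpha(t):=(\tau^2+t^2)^{p/2}-\alpha(t-\kappa)(1+t)^{p-1}.
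\end{equation}
The correction agrees with what is known for martingales. Ivanisvili \cite{Iv} found a gap in the martingale estimate of Boros, Janakiraman and Volberg \cite{BJV}, on which \cite{BSV} relies, and computed the sharp martingale constants by constructing a Bellman function of three variables. Condition \eqref{e:cond} is a rewriting of the condition in \cite[Theorem 1]{Iv}. We do not use his result.

The lower bound in \cite{BSV} is obtained by building a continuous laminate, approximating it by prelaminates, and realizing those by Hessians. In Section \ref{s:lower} we construct no extremal object. The inequality \eqref{e:norm} itself produces a concave function of one variable, and one supporting line gives both $N\ge c$ and the lower bound in \eqref{e:formula}. The ingredients are classical. We use Dacorogna's envelope formula and Morrey's oscillation argument (see \cite{Da}), together with Burkholder's use of homogeneity to prove sharpness \cite{Bu1}. Related extremal properties of Burkholder's function are in \cite{AIPS,GK}.

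The main simplification is in the upper bound. Everything reduces to the inequality $\int U(f,Tf)\le0$ for Burkholder's function $U$. Inequalities of this kind have been proved by stochastic calculus, through space-time Brownian motion or L\'evy processes \cite{BMH,BSV,BO}. This one can also be deduced from \cite{Ag}, where a variational problem with a gradient constraint is analyzed. In Section \ref{s:upper} we need only two midpoint inequalities and a translation. They show that the symbols $m$ satisfying the inequality are stable under
\[
m\longmapsto m\cos^2(h\cdot\xi)\pm\sin^2(h\cdot\xi),
\]
and a geometric series then leads from $m=0$ to $T$. This step can be viewed as one move of a random walk followed at once by a conditional expectation. The symbols that arise are those of the discrete Riesz transforms studied probabilistically by Ba\~nuelos and Bogdan \cite{BB} and Domelevo and Petermichl \cite{DP}. We have not seen the recursion itself in the literature.

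The two elementary facts about $U$ that we need are proved in Section \ref{s:burk}. Nothing beyond textbook real analysis is assumed.

\section{Lower Bound Estimate}\label{s:lower}

In this section $1<p<\infty$, $\tau\in\R$, and $N$ is finite. (Finiteness is classical, and it is also proved in Section \ref{s:upper}.)

\subsection{A biconcave envelope}
Put
\[
V(a,b)=\bigl((a-b)^2+\tau^2(a+b)^2\bigr)^{p/2}-N^p|a+b|^p,\qquad (a,b)\in\R^2.
\]
For a closed square $Q$ with sides parallel to the axes, let $\X(Q)$ be the space of real $u\in C^{1,1}(\R^2)$ that vanish outside $Q$. Write $Du=(\partial_1^2u,\partial_2^2u)$. Since $T\Delta u=\partial_1^2u-\partial_2^2u$, inequality \eqref{e:norm} gives $\int_QV(Du)\le0$ for all $u\in\X(Q)$.

\begin{defi}
For $w\in\R^2$ let
\[
B(w)=\sup_{u\in\X(Q)}\frac1{|Q|}\int_QV(w+Du)\,dz .
\]
\end{defi}

Translations and the dilations $u\mapsto r^2u(\cdot/r)$ show that $B$ does not depend on $Q$. Taking $u=0$, multiplying $u$ by $\lambda\ne0$, and exchanging the two variables of $u$, we get
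\begin{equation}\label{e:B}
B\ge V,\quad B(0)=0,\quad B(\lambda w)=|\lambda|^pB(w),\quad B(a,b)=B(b,a).
\end{equation}

\begin{lemma}\label{l:B}
$B$ is finite, and it is concave in each variable separately.
\end{lemma}

\begin{proof}
Fix $w\in\R^2$, $h\ne0$ and $u_\pm\in\X([0,1]^2)$, and set
\[
I_\pm=\int_{[0,1]^2}V\bigl(w\pm(h,0)+Du_\pm\bigr)\,dz .
\]
Let $W\in C^{1,1}(\R)$ be $2$-periodic, with $W''=h$ on $(0,1)$ and $W''=-h$ on $(1,2)$. Let $Q=[-1,2n+1]^2$, and let $\chi$ be a smooth cut-off supported in $Q$, equal to $1$ on $[0,2n]^2$, with $C^2$ norm bounded independently of $n$.

Start from the function $\chi(z)W(z_1)$. In each of the $4n^2$ unit squares of $[0,2n]^2$ add a translate of $u_+$ or of $u_-$, according as $W''=h$ or $W''=-h$ there. The result $u$ lies in $\X(Q)$. The rest of $Q$ has area $O(n)$, and there $Du$ is bounded independently of $n$. Hence
\[
(2n+2)^2B(w)\ge2n^2(I_++I_-)-O(n).
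\]
Letting $n\to\infty$ and taking the supremum over $u_\pm$ gives
\[
2B(w)\ge B(w+(h,0))+B(w-(h,0)).
\]
By symmetry the same holds with $(0,h)$. Since $B\ge V>-\infty$, finiteness at a point spreads to the horizontal and vertical lines through it. As $B(0)=0$, $B$ is finite everywhere. Finally, a midpoint concave function on $\R$ that is locally bounded below is concave.
\end{proof}

\subsection{One supporting line}

\begin{prop}\label{p:lower}
We have $N\ge c$. If $1<p<2$, there is $\alpha>0$ such that $G_\alpha(t)\le N^p$ for all $t\ge0$.
\end{prop}

\begin{proof}
Let $\sigma=\pm1$ and $k=1-2/p\in(-1,1)$. The function $\beta(s)=B(\sigma s,1)$ is concave, and $\beta(s)=s^p\beta(1/s)$ for $s>0$ by \eqref{e:B}. Taking the right derivative at $s=1$ gives $\beta'_+(1)+\beta'_-(1)=p\beta(1)$. So $\gamma=p\beta(1)/2$ is the slope of a supporting line at $s=1$, and
\begin{equation}\label{e:line}
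V(\sigma s,1)\le\beta(s)\le\beta(1)+\gamma(s-1)=\gamma(s-k),\qquad s\in\R .
\end{equation}
At $s=k$ this reads
\[
N^2\ge\tau^2+\Bigl(\frac{1-\sigma k}{1+\sigma k}\Bigr)^2=\tau^2+(p-1)^{-2\sigma}.
\]
One of the two signs gives $N\ge c$.

Now let $1<p<2$, so that $\kappa=1/(p-1)$ and $k=(1-\kappa)/(1+\kappa)$. In \eqref{e:line} take $\sigma=1$ and $s=(1-t)/(1+t)$ with $t\ge0$. Multiplying by $((1+t)/2)^p$, we obtain
\[
(\tau^2+t^2)^{p/2}-N^p\le\alpha(t-\kappa)(1+t)^{p-1},\qquad\alpha=-\frac{2^{1-p}\gamma}{1+\kappa}.
\]
Letting $t\to\infty$ shows that $\alpha\ge1$.
\end{proof}

\section{Comparison with the Burkholder function}\label{s:burk}

In this section $1<p<2$, so $\kappa=1/(p-1)$. Burkholder's function \cite{Bu2} is
\[
U(x,y)=(|y|-\kappa|x|)(|x|+|y|)^{p-1},\qquad x,y\in\C .
\]
We shall use twice that
\begin{equation}\label{e:der}
\frac d{dt}\bigl[(t-\kappa)(1+t)^{p-1}\bigr]=pt(1+t)^{p-2}.
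\end{equation}

\subsection{Convexity and zigzag concavity}
The next lemma is known. The function $L_r$ in its proof is due to Burkholder \cite{Bu3} and \v Sver\'ak \cite{Sv}, and the integral formula to Baernstein and Montgomery-Smith \cite{BM}.

\begin{lemma}\label{l:U}
\textup{(1)} $U(x,y)$ is convex in $y$, and $U(x,y)\ge U(x,0)=-\kappa|x|^p$.

\textup{(2)} For $x,y,v\in\C$ and $\sigma=\pm1$, the function $t\mapsto U(x+tv,y+\sigma tv)$ is concave on $\R$.
\end{lemma}

\begin{proof}
(1) The right side of \eqref{e:der} is nonnegative and increasing for $t\ge0$. By homogeneity, $U$ is therefore a convex increasing function of $|y|$.

(2) For $r>0$ let
\[
L_r(x,y)=\begin{cases}|y|^2-|x|^2,&|x|+|y|\le r,\\ r^2-2r|x|,&|x|+|y|>r.\end{cases}
\]
Take $v\ne0$. Along our line $|y|^2-|x|^2$ is affine and $r^2-2r|x|$ is concave. The set where $|x|+|y|\le r$ is empty or a compact interval, and the two expressions agree at its endpoints. Thus $L_r$ is a concave function with at most one arc replaced by its chord, and so is concave. It remains to note that, with $S=|x|+|y|$,
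\[
\int_0^\infty r^{p-3}L_r\,dr=\frac{S^p}p-\frac{2|x|S^{p-1}}{p-1}+\frac{(|y|-|x|)S^{p-1}}{2-p}=\frac{2\,U(x,y)}{p(2-p)} .\qedhere
\]
\end{proof}

\subsection{The admissible range of $\tau$}

\begin{lemma}\label{l:range}
There is $\alpha>0$ with $G_\alpha\le c^p$ on $[0,\infty)$ if and only if \eqref{e:cond} holds. Condition \eqref{e:cond} holds if $\tau^2\le1/(2p-1)$, and fails if $\tau^2\ge\kappa$.
\end{lemma}

\begin{proof}
Put $\rho(t)=(\tau^2+t^2)/(1+t)^2$. By \eqref{e:der}, for $t>0$,
\[
G_\alpha'(t)=pt(1+t)^{p-2}\bigl(\rho(t)^{p/2-1}-\alpha\bigr),\qquad
\rho'(t)=\frac{2(t-\tau^2)}{(1+t)^3}.
\]
Since $G_\alpha(\kappa)=c^p$ for every $\alpha$, the bound $G_\alpha\le c^p$ forces $G_\alpha'(\kappa)=0$, that is,
\[
\alpha=\rho(\kappa)^{p/2-1}=(1+\kappa)^{2-p}c^{p-2}.
\]
Write $G$ for $G_\alpha$ with this $\alpha$. Then $G'(t)$ has the sign of $\rho(\kappa)-\rho(t)$, and \eqref{e:cond} says precisely that $G(0)\le G(\kappa)$.

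If $\tau^2\ge\kappa$, then $\rho$ strictly decreases on $[0,\kappa]$, and hence so does $G$. Both \eqref{e:cond} and the bound $G\le c^p$ fail.

If $\tau^2<\kappa$, then $\rho$ decreases on $[0,\tau^2]$ and increases afterwards. So $G'<0$ on $(\kappa,\infty)$, while on $(0,\kappa)$ the sign of $G'$ can change only from $-$ to $+$. Therefore $\sup G=\max\{G(0),G(\kappa)\}$, which proves the equivalence.

Finally, $\tau^2\le1/(2p-1)$ is the same as $\rho(0)\le\rho(\kappa)$. In that case $\rho\le\rho(\kappa)$ on $[0,\kappa]$, so $G(0)\le G(\kappa)$.
\end{proof}

\begin{remark}
The upper bound in \cite{BSV} uses a pointwise majorization $v\le u$ which, in our notation, is $G\le c^p$. The restriction $\tau^2\le\kappa$ is what is needed to control $G$ to the right of $t=\kappa$, but it does not control $G(0)$.
\end{remark}

\section{Upper Bound Estimate}\label{s:upper}

\subsection{A class of multipliers}
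Let $1<p<2$. For measurable $m:\R^2\to[-1,1]$, let $T_m$ be the operator on $L^2$ with symbol $m$.

\begin{defi}
$\M$ is the set of those $m$ for which
\[
\int_{\R^2}U(f,T_mf)\,dz\le0\qquad\text{for all }f\in L^p\cap L^2 .
\]
\end{defi}

By Lemma \ref{l:U}(1), the integrand is at least $-\kappa|f|^p$. So this integral, like those below, is well defined in $(-\infty,\infty]$. The same lemma shows that $0\in\M$ and that $\M$ is convex. Also, $\M$ is closed under almost everywhere limits. Indeed, if $m_n\to m$ a.e., then $T_{m_n}f\to T_mf$ in $L^2$ by Plancherel's theorem, and Fatou's lemma applies along a subsequence converging a.e.

\subsection{From two-point averages to the Riesz transforms}

\begin{lemma}\label{l:step}
If $m\in\M$, $h\in\R^2$ and $\sigma=\pm1$, then
\[
m(\xi)\cos^2(h\cdot\xi)+\sigma\sin^2(h\cdot\xi)\in\M .
\]
\end{lemma}

\begin{proof}
The average $Af(z)=\frac12(f(z+h)+f(z-h))$ has symbol $\cos(h\cdot\xi)$. Given $f\in L^p\cap L^2$, put $g=T_mAf-\sigma Af$. Apply in turn the hypothesis on $m$ (to $Af$), zigzag concavity, a translation, and convexity in $y$:
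\begin{align*}
0&\ge\int U(Af,\ g+\sigma Af)\,dz\\
&\ge\frac12\sum_\pm\int U\bigl(f(z\pm h),\ g(z)+\sigma f(z\pm h)\bigr)\,dz\\
&=\frac12\sum_\pm\int U\bigl(f(z),\ g(z\mp h)+\sigma f(z)\bigr)\,dz\\
&\ge\int U(f,\ Ag+\sigma f)\,dz .
\end{align*}
Now $Ag+\sigma f=AT_mAf+\sigma(I-A^2)f$, and this operator has the stated symbol.
\end{proof}

\begin{prop}\label{p:upper}
For $1<p<2$ and $f\in L^p\cap L^2$ we have $\int U(f,Tf)\,dz\le0$.
\end{prop}

\begin{proof}
Fix $\e>0$ and put $s_j=\sin^2(\e\xi_j)$. Use Lemma \ref{l:step} with $h=(\e,0)$, $\sigma=1$ and with $h=(0,\e)$, $\sigma=-1$, and average the results. We see that $\M$ is stable under
\[
m\longmapsto\Bigl(1-\frac{s_1+s_2}2\Bigr)m+\frac{s_1-s_2}2 .
\]
The iterates of $m=0$ converge a.e.\ to $(s_1-s_2)/(s_1+s_2)$, which therefore lies in $\M$. Letting $\e\to0$ gives $(\xi_1^2-\xi_2^2)/|\xi|^2\in\M$.
\end{proof}

\subsection{Main Result}

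\begin{theorem}\label{t:main}
Let $\tau\in\R$.

\textup{(1)} If $1<p<2$, then $N$ is given by \eqref{e:formula}. It equals $((p^*-1)^2+\tau^2)^{1/2}$ if \eqref{e:cond} holds, in particular if $\tau^2\le1/(2p-1)$. It is strictly larger if \eqref{e:cond} fails, in particular if $\tau^2\ge p^*-1$.

\textup{(2)} If $2\le p<\infty$, then $N=((p^*-1)^2+\tau^2)^{1/2}$.
\end{theorem}

\begin{proof}
(1) Suppose that $\alpha>0$ and $K=\sup_{t\ge0}G_\alpha(t)$ is finite, as it is for every $\alpha>1$. By homogeneity and continuity,
\[
(|y|^2+\tau^2|x|^2)^{p/2}\le K|x|^p+\alpha U(x,y),\qquad x,y\in\C .
\]
Substituting $(x,y)=(f,Tf)$ and integrating, we get $N^p\le K$ from Proposition \ref{p:upper}. By Proposition \ref{p:lower}, equality holds for some $\alpha$, which proves \eqref{e:formula}. The other assertions follow from $N\ge c$ and Lemma \ref{l:range}.

(2) We have $\|Tf\|_p\le(p-1)\|f\|_p$. For $p=2$ this is Plancherel's theorem. For $p>2$ it follows by duality from (1) with $\tau=0$ and exponent $p/(p-1)$, because $T$ is self-adjoint. The triangle inequality in $L^{p/2}$ now gives
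\[
\bigl\||Tf|^2+\tau^2|f|^2\bigr\|_{p/2}\le\|Tf\|_p^2+\tau^2\|f\|_p^2\le c^2\|f\|_p^2 .
\]
Thus $N\le c$, and $N\ge c$ by Proposition \ref{p:lower}.
\end{proof}

\begin{corollary}
Theorem \ref{t:main} also holds for the operator $(2R_1R_2,\tau I)$.
\end{corollary}

\begin{proof}
Conjugation by the rotation of the plane through $\pi/4$ fixes $I$, preserves $L^p$ norms, and turns $R_1^2-R_2^2$ into $\pm2R_1R_2$.
\end{proof}

\end{document}
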